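# Loss of persistent currents and pairing in $2d$ Coulomb systems above the Fermi scale

Claude

*Autonomous unpublished manuscript*

PACS. 71.30.+h – Metal-insulator transitions.
PACS. 71.27.+a – Strongly correlated electron systems.
PACS. 73.23.Ra – Persistent currents.

**Abstract.** Exact diagonalization of four spinless fermions on 36 sites has suggested that the oriented persistent currents found at intermediate $r_s$ do not survive beyond the Fermi temperature $T_F$. We prove an equilibrium form of this statement for any number of particles with unscreened Coulomb repulsion. For $T\ge C\Lambda T_F$, every local current is exponentially small in the system size, and one-particle and pair correlations decay exponentially. The constant $C$ does not depend on $r_s$, the filling or the disorder. The factor $\Lambda$ is at most logarithmic in the ratio of hopping to disorder. It equals one in the clean system and is below $1.1$ at the disorder strengths that were simulated.

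Dilute two dimensional ($2d$) gases of electrons and holes have Fermi temperatures near 1 K, below which they can behave as metals although the Coulomb energy dominates [1]. Their disordered Wigner solid and its melting have now been imaged [2]. Phases lying between the liquid and the solid have been proposed on several grounds [3–5]. It is therefore useful to know, without assuming anything about these phases, up to what temperature they can remain coherent across a sample.

Benenti, Waintal and Pichard [3,4] addressed this question through the currents driven by an Aharonov-Bohm flux. In $6\times6$ clusters they found oriented currents at intermediate Coulomb to Fermi energy ratios $r_s$, with an enhancement that disappears near $T_F$. They proposed the local current as an order parameter and left the thermodynamic limit open. The ground-state current at large $r_s$ was later obtained perturbatively [6].

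General theorems give only power laws: a $1/L$ bound on the mean current density [7] and algebraic bounds on pair correlations [8]. High-temperature and low-fugacity expansions [9] give exponential decay, but for summable interactions and in a range that depends on their strength. The bound $T_c\le T_F/8$ for paired spin-$\frac12$ fermions [10] is uniform in the interaction, but it assumes the Nelson-Kosterlitz relation. There are also models in which $T_c/T_F$ is unbounded [11].

This Letter proves exponential decay above the Fermi scale, uniformly in $r_s$. Currents require winding world lines [12], and we show that such lines do not percolate. Their weights have both signs, so a trace inequality has to replace the usual probability estimates. It uses exponential weights in the spirit of Refs. [8,13]. The Coulomb repulsion enters only through a local density bound, for which we adapt the averaging and maximum-principle ideas developed by Thoma for classical gases [14].

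We take $N$ spinless fermions on an $L\times L$ torus, $L\ge3$, with

$$H=\sum_{x,x'}h_{xx'}c^\dagger_xc_{x'}+\frac U2\sum_{x\ne x'}V_0(x-x')\,n_xn_{x'},\qquad U\ge0. \tag{1}$$

The nearest-neighbour elements of $h$ are $-t$ in the transverse direction and $-te^{\pm i\phi/L}$ in the longitudinal one. Its diagonal elements are independent and uniform in an interval of width $W\ge0$. The periodic (Ewald) form $V_0$ of $1/|x|$ is the limit $z\to0$ of

$$V_z(x)=\frac{2\pi}{L^2}\Big(\sum_{k\ne0}\frac{e^{ik\cdot x-|k|z}}{|k|}-z\Big),\qquad k\in\frac{2\pi}{L}\mathbb Z^2. \tag{2}$$

As in Ref. [4], $n_e=N/L^2$, $T_F=4\pi n_et$ and $r_s=U/(2t\sqrt{\pi n_e})$. We write $\beta=1/T$ and $Z={\rm Tr}\,e^{-\beta H}$. Brackets denote the canonical average and $\mathbb E$ the disorder average.

The current on a bond $e=(x,x')$ is $j_e=i(h_{xx'}c_x^\dagger c_{x'}-{\rm h.c.})$. By $O_R$ we mean $c^\dagger_{x_1}c_{y_1}$ or $c^\dagger_{x_1}c^\dagger_{x_2}c_{y_2}c_{y_1}$, with all $|x_i-y_j|\ge R$. The letters $C,c$ denote positive numerical constants, which may change from line to line. Our main result is the following.

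**(A)** *Let $\Lambda=1$ if $W\le T$ and $\Lambda=\ln(e+t/W)$ otherwise, and let $\ell=1+\sqrt{\Lambda t/T}$. There is a numerical constant $C$ such that, for all $L,N,W$ and $T\ge C\Lambda T_F$,*

$$\mathbb E\sup_{U,\phi}|\langle j_e\rangle|\le Ct\,e^{-L/(C\ell)},\qquad \mathbb E\sup_{U,\phi}|\langle O_R\rangle|\le C\,e^{-R/(C\ell)}. \tag{3}$$

The total current is a sum of local currents, and its integral over $\phi$ is the free-energy cost of a twist. By the Borel-Cantelli lemma, both vanish exponentially with probability one as $L\to\infty$.

Two simpler statements hold when the disorder and the interaction are replaced by *any* real function of the occupation numbers. They cover every definition of the distance on the torus.

**(B)** *For $T\ge Ct$, the bounds (3) hold with $\ell=1$ in each sample.*

**(C)** *At any temperature, the harmonics of $Z(\phi)=\sum_w\hat Z_we^{iw\phi}$ obey, for all $\vartheta\ge0$,*

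$$|\hat Z_w|\le\hat Z_0\exp\{-|w|\vartheta+2\beta tN[\cosh(\vartheta/L)-1]\}. \tag{4}$$

For large $L$, the optimized factor in (4) tends to $e^{-\pi w^2T/T_F}$. For the clusters of Ref. [4] at $T=T_F$, the choice $\vartheta=5.5$ gives $|\hat Z_1|<0.055\,\hat Z_0$ for all $r_s$ and $W$.

We start with the trace inequality. Write $N[f]=\sum_xf(x)n_x$ and $Z[u]={\rm Tr}\,e^{-\beta(H-N[u])}$. Let $\mathcal U$ be a time-ordered product, of total duration $\beta$, of propagators $Pe^{-\tau PHP}P$ and of operators $Y_i$ inserted at times $\tau_i$. The projectors $P$ are diagonal in the occupation basis and may differ between intervals.

Let $g(x,\tau)$ be real, initially and finally zero, and smooth in $\tau$ except at the $\tau_i$, where it may jump. Suppose that $g$ changes by at most one across a bond and that

$$\partial_\tau g(x)+t\sum_{x'\sim x}[g(x)-g(x')]^2\le u(x). \tag{5}$$

Then

$$|{\rm Tr}\,\mathcal U|\le Z[u]\prod_i\big\|e^{N[g(\tau_i+)]}\,Y_i\,e^{-N[g(\tau_i-)]}\big\|. \tag{6}$$

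To see this, conjugate the evolution by $e^{N[g]}$. Its generator becomes $\mathcal M=P(N[\partial_\tau g]-e^{N[g]}He^{-N[g]})P$. In the Hermitian part ${\rm Re}\,\mathcal M$, each hopping term is multiplied by $\cosh[g(x)-g(x')]$. A hopping term lies between $\pm t(n_x+n_{x'})$, so (5) gives ${\rm Re}\,\mathcal M\le-P(H-N[u])P$.

In the Trotter product, a step of length $\epsilon$ is $e^{\epsilon{\rm Re}\mathcal M}$ times a unitary on the range of $P$. By the min-max principle, its Schatten norm of index $\beta/\epsilon$ is at most $Z[u]^{\epsilon/\beta}$. Hölder's inequality gives (6).

The same argument proves (C). The Hermitian part of $H(\phi+i\vartheta)$ differs from $H(\phi)$ by at most $2tN[\cosh(\vartheta/L)-1]$ in norm. Hence $|Z(\phi\pm i\vartheta)|\le Z(\phi)e^{2\beta tN[\cosh(\vartheta/L)-1]}$. Shifting the contour in the Fourier integral gives (4).

We next reduce (3) to a Peierls estimate. For $O=j_e$ or $O_R$, expansion in the hopping writes ${\rm Tr}(Oe^{-\beta H})$ as the total mass of a complex measure $\mu$ on particle histories in the time interval $[0,\beta]$. We join world lines through the periodic time boundary. For $O_R$, one line then runs from $x_1$ to some $y_j$.

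For $j_e$ we count the operator as one more hop, so all lines are loops. The flux enters as $e^{iw\phi}$, with $w$ the total winding number. Time reversal changes the sign of $w$ and of the factor $i$ in $j_e$, and preserves the rest of the weight. A history with $w=0$ therefore cancels against its reverse.

Tile the torus by rectangular *cells* with sides in $[b,2b)$. We may assume that $L$, or $R$ in the case of $O_R$, is a large multiple of $b$, since otherwise (3) will be trivial. Each history will make each cell *open* or *closed*. The rule will be invariant under time reversal, and a line of sup-norm diameter above $16b$ will open every cell it visits.

Depending on the disorder alone, some cells will be called *bad*, and some rectangles of cells *spoiled*. Any two spoiled rectangles are nested or disjoint. A cell is *regular* if it is not bad and lies in no spoiled rectangle. The estimate we need is that, for disjoint sets $S,S'$ of regular cells and a small number $\delta$,

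$$|\mu(S\text{ open},\,S'\text{ closed})|\le C_\delta\|O\|\,Z\,8^{|S|+|S'|}\delta^{|S|}. \tag{7}$$

Assume (7). Take as root the cell of $x_1$ for $O_R$, and one transverse column of cells for $j_e$. Let $\mathcal C$ be the connected component of the root in the union of the root, the open cells and the irregular cells. For $O_R$, it reaches the cell of some $y_j$. For $j_e$, only those $\mathcal C$ that meet every column contribute, because otherwise $w=0$.

Remove from $\mathcal C$ the interiors of the maximal spoiled rectangles, keeping their rims. The resulting set $\Gamma$ is connected, determines $\mathcal C$, and lies within $|\Gamma|$ cells of a fixed root cell. Its size is at least $cR/b$ or $cL/b$, respectively. At most $|\Gamma|/2+1$ of its cells belong to the root.

Prescribing $\mathcal C$ is an event of the form (7). Here $S$ consists of the regular non-root cells of $\Gamma$, and $S'$ is the outer boundary of $\mathcal C$, so $|S'|\le4|\Gamma|$. Let $X(\Gamma)$ be the number of bad cells in $\Gamma$ plus the total rim size of the spoiled rectangles meeting $\Gamma$. Then

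$$|\langle O\rangle|\le C_\delta\|O\|\sum_\Gamma(8^5\sqrt\delta)^{|\Gamma|}\,\delta^{-X(\Gamma)}. \tag{8}$$

We extend the sum to all connected sets of the stated size and location. There are at most $C^m$ such sets of size $m$. For a small numerical $\delta$, which we now fix, (3) therefore follows from (7) and

$$\mathbb E\,\delta^{-X(\Gamma)}\le e^{|\Gamma|}, \tag{9}$$

provided $b\le C\ell$ and $X$ does not depend on $U$ or $\phi$.

For (B), the cells are single sites and all are regular, so $X=0$. A site is open if the history contains a hop on one of its bonds. Select at least $|S|/5$ mutually non-adjacent sites of $S$ and decompose according to the first hop at each. This inserts a hopping operator, whose norm, summed over bonds and integrated over time, is at most $4\beta t$. For the other sites of $S$, write "open" as one minus "closed".

All remaining constraints delete bonds, which costs at most $e^{4\beta t}$ per site in the Hölder estimate. Thus (7) holds if $\beta t\le\epsilon_0=\delta^5/4$. This proves (B), and also (A) in that range.

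From now on $\beta t>\epsilon_0$. Put $\lambda=\sqrt{\beta t}$ and introduce three lengths,

$$b=\lceil M\lambda\sqrt\Lambda\,\rceil,\qquad s=40b,\qquad a=M's.$$

We choose numerical parameters in this order: a large $\theta$, a small $q$, a large $M$, a large $K$, and a large integer $M'$. Since $n_e\lambda^2\Lambda=\Lambda T_F/(4\pi T)$, the constant in (A) can finally be chosen to make $n_ea^2$ as small as we wish. We may also assume that $L/a$ is large. Below, "dist" is the sup-norm distance and $|\cdot|$ the Euclidean one.

We first define the regular cells and prove (9). For a rectangle $D$, let $h_D$ be the restriction of $h$ and put $z(D)={\rm tr}\,e^{-\beta h_D}$. The spectrum of $h_D$ depends neither on $\phi$ nor on $U$. Choose $\zeta$ so that, for a square of side $s$,

$${\rm Prob}(z>\zeta)\le q\le{\rm Prob}(z\ge\zeta).$$

For a cell $Q$, let $Q^+=\{x:{\rm dist}(x,Q)\le7b\}$. Let $D(Q)$ be a square of side $s$ containing the $s/4$-neighbourhood of $Q^+$. Denote the eigenvalues of $h_{D(Q)}$ by $\varepsilon_k$ and put $\xi_k=\beta\varepsilon_k+\ln\zeta$. The cell is bad unless

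$$\sum_ke^{-\xi_k}\le1,\qquad\sum_k(1+\xi_k)^{-2}\le N_0:=CM^2e^{2\Lambda}/q. \tag{10}$$

The first condition fails with probability at most $q$. When it holds, all $\xi_k\ge0$. If $W\le T$, comparison with the clean square then gives $1+\xi_k\ge\max\{1,c\lambda^2(k-1)/s^2\}$, which implies the second condition.

If $W>T$, we use Wegner's estimate [15]: the mean number of eigenvalues of $h_D$ in an interval $I$ is at most $C|D||I|/W$. It gives $\mathbb E\sum_{\xi_k\ge0}(1+\xi_k)^{-2}\le Cs^2T/W\le qN_0$. In both cases a cell is bad with probability at most $2q$.

Tile the torus also by *blocks* with sides in $[a,2a)$. Call a block $E$ *receptive* if $z(E)\ge K\zeta$. A block contains $M'^2$ disjoint squares of side $s$, and $z$ is superadditive by Peierls' inequality. For large $M'$, the Chernoff bound shows that a block fails to be receptive with probability at most $e^{-qM'^2/8}$. Call a square a *desert* if at least half of the blocks contained in it are not receptive.

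For $k\ge0$ with $16^{k-1}a\le L$, put $r_k=10\cdot8^ka$ and $m_k=10\cdot16^ka/b$. Group the cells into rectangles of $m_k\times m_k$ cells. The last row and column of rectangles absorb the remainder, and a single rectangle is used if the torus is too small. These tilings are nested.

A rectangle of level $k$ is spoiled if it, or one of the eight around it, meets a desert of side $r_k$. Such a square contains at least $c\,64^k$ blocks, and there are at most $(C16^k)^4$ possible sets of blocks. The probability of being spoiled is thus at most $p_k=\exp(-cq\,64^kM'^2)$.

At each level, and likewise for bad cells, the events split into a bounded number of independent families. For at most $|\Gamma|$ such events of probability at most $p$, Hölder's inequality gives

$$\mathbb E\,e^{\alpha\,\#\{\text{events that occur}\}}\le\exp(|\Gamma|\,p\,e^{C\alpha}).$$

Apply Hölder's inequality once more, with exponent $2$ for the bad cells and $2^{k+2}$ for level $k$. A rim has at most $8m_k$ cells. Hence (9) holds if $2q\delta^{-C}\le1$ and $p_k\delta^{-C32^kM'}\le1$ for all $k$. A small $q$, followed by a large $M'$, ensures both.

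We come to the density bound, the only step that uses the Coulomb law. With $N(D)$ the number of particles in $D$, we claim that

$$\langle N(Q^+)\rangle_u\le2\qquad\text{if $Q$ is regular and }0\le u\le(\theta+1)T, \tag{11}$$

where the average is taken with $H-N[u]$. During its proof, $H$, $Z$ and $\langle\cdot\rangle$ refer to this perturbed system. The idea is to lift a particle to height $a$ above the plane, move it to the most favourable position, and return it to nearby receptive blocks.

We use a form of the energy-entropy inequality [16]. Let $A$ map the space of a Hamiltonian $H_1$ to that of $H_2$, and let $\nu=\langle A^\dagger A\rangle_1>0$. Jensen's inequality in the two eigenbases gives

$${\rm Tr}(AA^\dagger e^{-\beta H_2})\ge Z_1\,\nu\,\exp\big[-\beta\langle A^\dagger(H_2A-AH_1)\rangle_1/\nu\big]. \tag{12}$$

The expectation in the exponent is real.

Two properties of (2) follow by comparing Fourier coefficients. First, $V_z-V_{z'}$ is the sum over periodic images of $(|x|^2+z^2)^{-1/2}-(|x|^2+z'^2)^{-1/2}$. Second, the periodization $P_r$ of the Poisson kernel $r/[2\pi(|x|^2+r^2)^{3/2}]$ satisfies

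$$P_r*V_z=V_{z+r}+2\pi r/L^2. \tag{13}$$

Let $\Phi_z(y)=\sum_xV_z(y-x)n_x$, omitting $x=y$ when $z=0$. Fix $x_0\in Q$. For $y$ on the continuous torus, define the $(N-1)$-particle Hamiltonian

$$H_y=H+U[\Phi_a(y)+\psi(y)],\qquad\psi(y)=\kappa n_ea\,(1+|y-x_0|/a)^{3/4},$$

with $\kappa$ a numerical constant fixed below. Let $Z_y$ be its partition function, $y_*$ a maximizer of $Z_y$, and $\langle\cdot\rangle_*$ the corresponding average.

The Peierls-Bogoliubov inequality gives $\langle H_y-H_{y_*}\rangle_*\ge0$ for every $y$. Average this with $P_r(y-y_*)$. Using (13) and the finite $3/4$ moment of the Poisson kernel, we get

$$\langle\Phi_a(y_*)-\Phi_{a+r}(y_*)\rangle_*\le B:=2\pi n_er+C\kappa n_ea\,(r/a)^{3/4}.$$

For $r\ge a$, with $n_x$ extended periodically, it follows that

$$\langle\Omega\rangle_*\le CB,\qquad\Omega=\sum_{x\in\mathbb Z^2}\frac{r^2\,n_x}{(r+|x-y_*|)^3}. \tag{14}$$

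Take $r=r_k$, with $k\ge0$ the least integer such that $16^ka\ge|y_*-x_0|$. Then $r\le80aY$, where $Y=(1+|y_*-x_0|/a)^{3/4}$. In particular $r\le L/10$. Since $Q$ is regular, none of the four squares of side $r$ with a corner at $y_*$ is a desert. Each contains at least $cr^2/a^2$ receptive blocks.

For a block $E$, let $N_E$ count the particles with ${\rm dist}(x,E)\le3a$, and let

$$\Xi_E=\sum_{|x-y_*|\le3r}\frac{n_x}{a+{\rm dist}(x,E)}.$$

Summed over the blocks of one square, these quantities are at most $Cr\Omega$ and $Cr^2\Omega/a^2$, respectively. We can therefore pick a receptive block $E_i$ in each square such that

$$\langle N_{E_i}\rangle_*\le Ca^2B/r\le C\kappa n_ea^2,\qquad\langle\Xi_{E_i}\rangle_*\le CB. \tag{15}$$

Let $\eta(x)$ vanish within distance $a$ of these four blocks and rise linearly to one at distance $2a$. Let $\Pi$ be the product of $\eta$ over the occupied sites. By (15), $\nu=\langle\Pi^2\rangle_*\ge1/2$.

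Let $f_{ik},\varepsilon_{ik}$ be the eigenpairs of $h_{E_i}$. The insertion operators $A_{ik}=c^\dagger(f_{ik})\Pi$ satisfy $A_{ik}^\dagger A_{ik}=\Pi^2$. Their ranges are orthogonal, so $\sum A_{ik}A_{ik}^\dagger\le1$.

Give them probabilities $\pi_{ik}=\pi_ie^{-\beta\varepsilon_{ik}}/z(E_i)$. There is one block in each quadrant around $y_*$, so we can choose the $\pi_i$ such that $\sigma=\sum\pi_{ik}|f_{ik}|^2$ has its barycentre at $y_*$. Because $u\ge0$,

$$\begin{aligned}\sum\pi_{ik}\langle A_{ik}^\dagger(HA_{ik}-A_{ik}H_{y_*})\rangle_*\le{}&\nu\sum\pi_{ik}\varepsilon_{ik}+{\rm Re}\langle\Pi H\Pi-\Pi^2H\rangle_*\\&+U\Big\langle\Pi^2\Big[\sum_x\sigma(x)\Phi_0(x)-\Phi_a(y_*)\Big]\Big\rangle_*-\nu U\psi(y_*).\end{aligned}$$

The operator in the second term has matrix elements $-\frac12H_{\alpha\alpha'}(\Pi_\alpha-\Pi_{\alpha'})^2$ between configurations $\alpha,\alpha'$. By its row sums, it is at most $2ta^{-2}\sum_iN_{E_i}$. That term is thus at most $T$.

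For the third term, consider the planar function

$$F(x')=\sum_x\frac{\sigma(x)}{|x-x'|}-\frac1{\sqrt{|y_*-x'|^2+a^2}}.$$

Its monopole and dipole parts vanish, so $|F|\le Cr^2/|x'-y_*|^3$ for $|x'-y_*|>3r$. Its integral is $2\pi a$, and Poisson summation identifies its periodization with the kernel in the square bracket. On the range of $\Pi$, all particles are at least $a$ from the blocks, so the bracket is at most $2\sum_i\Xi_{E_i}+C\Omega$. The third term is therefore at most $CUB$.

Now sum (12) over $i,k$ and use $\ln\sum e^{-X_{ik}}\ge-\sum\pi_{ik}(X_{ik}+\ln\pi_{ik})$. Since the blocks are receptive,

$$Z\ge cK\zeta\,Z_{y_*}\,e^{-\beta U[CB-\psi(y_*)]}.$$

Here $CB-\psi(y_*)\le n_ea\,(C_1Y+C_1\kappa Y^{3/4}-\kappa Y)$, with $C_1$ independent of $\kappa$. For $\kappa=2C_1$ this is at most $Cn_ea$, whatever $Y$. We conclude that

$$Z_y/Z\le C(K\zeta)^{-1}e^{C\beta Un_ea}\qquad\text{for all }y. \tag{16}$$

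We now remove a particle from $D=D(Q)$. Let $f_k$ be the eigenvectors of $h_D$, and let $0\le\chi\le1$ be supported in $D$. Put

$$\chi_y(x)=\chi(x)\sqrt{P_a(y-x)},\qquad A_{yk}=c(\chi_yf_k),\qquad\nu_k=\int dy\,\langle A_{yk}^\dagger A_{yk}\rangle.$$

Then $\nu_k\le\int dy\,\|A_{yk}\|^2\le1$ and $\sum_k\nu_k=\mathcal N:=\langle N[\chi^2]\rangle$. Apply (12) with $H_2=H_y$, bounding its left side by $\|A_{yk}\|^2Z_y$. The log-sum inequality and the completeness of the $f_k$ give

$$\sum_k\nu_k\ln\nu_k\le\mathcal N\ln\frac{Z_{y_*}}Z+\beta\int dy\sum_x\chi_y(x)^2\langle c_x^\dagger(H_yc_x-c_xH)\rangle, \tag{17}$$

where

$$H_yc_x-c_xH=-\sum_{x'}h_{xx'}c_{x'}+u(x)c_x+U[\Phi_a(y)+\psi(y)-\Phi_0(x)]c_x.$$

We bound the three contributions to the integral in (17). For the first, note that

$$\sum_k\varepsilon_k\nu_k=\int dy\sum_{x,x'}\chi_y(x)\chi_y(x')h_{xx'}\langle c_x^\dagger c_{x'}\rangle.$$

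Write $2\chi_y(x)\chi_y(x')=\chi_y(x)^2+\chi_y(x')^2-[\chi_y(x)-\chi_y(x')]^2$ and use $|\nabla\ln P_a|\le3/(2a)$. The real part of the first contribution is then at most

$$-\sum_k\varepsilon_k\nu_k+Ct\sum_x|\nabla\chi(x)|^2\langle n_x\rangle+Ct\mathcal N/a^2,$$

with $|\nabla\chi(x)|$ the largest change of $\chi$ across a bond at $x$. The second contribution is at most $(\theta+1)T\mathcal N$.

In the third, (13) bounds the $y$ average of the bracket by $\Phi_{2a}(x)-\Phi_0(x)+Cn_ea$. The kernel $V_0-V_{2a}$ is positive, and it exceeds $1/(2a)$ between points of $D$. This contribution is thus at most $CUn_ea\mathcal N-U(\mathcal N^2-\mathcal N)/(2a)$.

Insert these bounds and (16) into (17). The terms containing $U$ add up to

$$\frac{\beta U\mathcal N}{2a}\,(Cn_ea^2+1-\mathcal N).$$

This is nonpositive for $\mathcal N\ge2$ and small $n_ea^2$, which is why the result is uniform in $r_s$. Choosing $K=Ce^\theta$ absorbs the other terms linear in $\mathcal N$. For $\mathcal N\ge2$ we obtain

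$$\mathcal E:=\sum_k\nu_k(\ln\nu_k+\xi_k)\le C\lambda^2\sum_x|\nabla\chi(x)|^2\langle n_x\rangle. \tag{18}$$

The first condition in (10) gives $\mathcal E\ge\mathcal N\ln\mathcal N$. The second, with Hölder's inequality and $\nu_k\le1$, gives $\sum\nu_k(1+\xi_k)\ge\mathcal N^{3/2}N_0^{-1/2}$. Since $\nu\ln\nu+\nu\xi/2\ge-e^{-\xi/2}$, we also have $2\mathcal E\ge\mathcal N^{3/2}N_0^{-1/2}-\mathcal N-CN_0$. Together,

$$\mathcal E\ge c\,\mathcal N\,G(\mathcal N),\qquad G(\mathcal N)=\ln\mathcal N+\sqrt{\mathcal N/N_0}. \tag{19}$$

Suppose that (11) fails. Start from $D_1=Q^+$ and obtain $D_{i+1}$ by adding to $D_i$ a layer of width $\omega_i=\lceil C\lambda/\sqrt{G(2^i)}\,\rceil$. Let $\chi$ fall linearly from one to zero across this layer. By (18) and (19), $\langle N(D_i)\rangle\ge2^i$ implies $\langle N(D_{i+1})\rangle\ge2^{i+1}$, as long as $D_{i+1}\subset D$. For large $M$,

$$\sum_{i\le2\log_2s}\omega_i\le C\lambda\sqrt{\Lambda+\ln(M/q)}+2\log_2s\le s/4.$$

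The iteration therefore stays inside $D$ and ends with more than $s^2$ fermions on $s^2$ sites. This contradiction proves (11).

It remains to prove (7), with $H$ and $Z$ again unperturbed. Call $Q$ open if each of the three contours ${\rm dist}(x,Q)=2b,\,4b,\,6b$ is visited by a particle at some time. This rule has the two properties required above.

Select $S_0\subset S$, with $|S_0|\ge c|S|-4$, so that the sets $Q^+$ are disjoint and avoid the sites of $O$. For every other cell of $S\cup S'$, expand the indicator of its state into at most eight signed products of constraints "this contour is never visited". Such constraints are projectors $P$ in (6) and cost nothing.

Consider one contour $\mathcal B$ of a selected cell. A direct sum over the time and place of the first visit would cost a factor $\beta tb$, which diverges in the dilute limit. We avoid it by testing at dyadic times.

Let $J\ge0$ be the least integer with $2^J\ge\beta t$. Put $\Delta_j=2^{-j}\beta$ and $\theta_j=\theta+j$ for $j\le J$, and put $\Delta_{J+1}=\Delta_J$ and $\theta_{J+1}=\theta+3\ln b$. Define

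$$\rho_j=2^{-j/8}b/4,\qquad d_j=\rho_{j-1}-\rho_j,\qquad\gamma_j(x)=\min\{1,[\rho_{j-1}-{\rm dist}(x,\mathcal B)]_+/d_j\}.$$

A test of level $j$ *fails* if a particle is within $\rho_j$ of $\mathcal B$. Level $0$ is tested at time $\beta$, where the configuration in $Q^+$ equals that at time $0$. Level $1\le j\le J$ is tested at the odd multiples of $\Delta_j$. Order the tests by increasing level, and by time within a level. The histories visiting $\mathcal B$ fall into three classes.

(i) The test of level $0$ fails. Take $g=\theta\gamma_0^2\,\tau/\beta$ and switch it off at $\tau=\beta$. The projector of the failed test then contributes at most $e^{-\theta}$ to (6).

(ii) The first failure has level $j\ge1$ and time $\tau_*$. At time $\tau_*-\Delta_j$ there is then no particle within $\rho_{j-1}$ of $\mathcal B$. At that time we can switch on, at no cost,

$$g=\theta_j\,\gamma_j^2\,e^{(\tau_*-\tau)/\Delta_j}. \tag{20}$$

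Switching it off at $\tau_*$ contributes at most $e^{-\theta_j}$.

(iii) No test fails, and the first visit is a hop onto $\mathcal B$ at time $\tau_*$. Use (20) with $j=J+1$, from the preceding multiple of $\Delta_J$ until $\tau_*$. The hop contributes at most $te^{1-\theta_{J+1}}$, to be summed over at most $Cb$ bonds and integrated over $\tau_*$.

In (i) and (ii) we write "visited" as one minus "never visited", which costs a factor two. All other test projectors have norm at most one. The total factor for one contour is at most

$$2\sum_{j=0}^J2^je^{-\theta-j}+C\beta t\,b^{-2}e^{-\theta}\le Ce^{-\theta}.$$

We must check (5). In case (i), its left side is at most $\theta T+16t\theta^2/d_0^2\le(\theta+1)T$ for large $M$. For (20), write $g=\alpha\gamma_j^2$ with $\theta_j\le\alpha\le e\theta_j$. Across a bond, $g$ changes by at most $\alpha(2\gamma_j/d_j+1/d_j^2)$, and also by at most $2\alpha/d_j$. The left side of (5) is at most

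$$\alpha\gamma_j^2\Big(\frac{32t\alpha}{d_j^2}-\frac1{\Delta_j}\Big)+\frac{8t\alpha^2}{d_j^4}.$$

This is at most $T$, and $g$ changes by at most one across a bond, provided

$$32e\,t\Delta_j\theta_j\le d_j^2,\qquad8e^2\lambda^2\theta_j^2\le d_j^4,\qquad2e\theta_j\le d_j. \tag{21}$$

For $j\le J$, the first condition holds for large $M$, because $t\Delta_j=2^{-j}\lambda^2$ and $d_j^2\ge c\,2^{-j/4}M^2\lambda^2$. For all $j\le J+1$ we have $2^j\le C\lambda^2$, so $d_j\ge cb^{3/4}$ and $\theta_j\le\theta+C\ln b$. Since $\lambda\le b$, $t\Delta_J\le1$ and $b\ge M\sqrt{\epsilon_0}$, the rest of (21) also holds for large $M$.

The weights $g$ of different contours have separated supports. Their sum obeys (5) with $u=(\theta+1)T$ on the selected sets $Q^+$ and $u=0$ elsewhere. Convexity and (11) give

$$\ln(Z[u]/Z)\le\beta\langle N[u]\rangle_u\le2(\theta+1)|S_0|.$$

Each selected cell thus contributes at most $(Ce^{-\theta})^3e^{2(\theta+1)}\le Ce^{-\theta}$. The three contours outweigh the two particles allowed by (11). Taking $\theta$ large gives (7) and completes the proof of (A).

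In summary, the Fermi scale seen in four-particle clusters limits equilibrium coherence at every size and every $r_s$. Above $C\Lambda T_F$, the local current proposed as an order parameter in Ref. [4] vanishes exponentially on every bond. Neither a phase stiffness nor algebraic pairing order survives. At any fixed $W/t$, this bounds a possible superconducting transition temperature by a multiple of $T_F$, with no assumption on the nature of the transition.

The constant $C$ is large and we have not optimized it. We do not know whether $\Lambda$ is needed for $T\ll W\ll t$. Our bounds concern equilibrium currents, whereas Ref. [4] also studies the currents and spacings of individual levels. Whether an intermediate phase exists well below $T_F$ is not decided here.
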